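\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\numberwithin{equation}{section}

\newcommand{\RP}{\mathbb RP}

\begin{document}

\title[Monotone arcs and unlinking in $\RP^3$]{Monotone arcs and the unlinking of diagrams in the projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mroczkowski defined descending diagrams of nonoriented links in $\RP^3$ and proved that they represent standard unlinks. We give a short proof of this theorem that uses no Reidemeister moves. Pieces of the link are placed as monotone arcs in concentric spherical shells, where homotopies of paths on the sphere become isotopies of the link.
\end{abstract}
\maketitle

\section{Introduction}
Curves immersed in a plane of $\RP^3$ can be pushed slightly off the plane so as to form a link. This can be done in many ways, and M.~Mroczkowski \cite{M} showed that one of them always gives a standard unlink.

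\begin{theorem}\label{immersions}
Let $f:S\to\RP^2\subset\RP^3$ be an immersion of a smooth closed 1-manifold, with $p$ contractible and $q$ noncontractible components. An arbitrarily small regular homotopy in $\RP^3$ turns $f$ into an embedding $g$ whose image is ambiently isotopic to the standard nonoriented unlink $L_{p,q}$. In particular, the homotopy class of $f$ determines $g$ up to ambient isotopy and self-diffeomorphisms of $S$.
\end{theorem}

This follows from the main theorem of \cite{M}, by which every {\it descending} diagram represents a standard unlink (Theorem \ref{general} below). Descending diagrams were later used to compute the Homflypt and Kauffman skein modules of $\RP^3$ \cite{M2}.

The only earlier proof we know is the original one. It removes the arcs of a diagram two at a time by sequences of Reidemeister moves. When there are several noncontractible components, a removable arc has to be found at each step. This takes a theorem on curves in the M\"obius band, a parity count, a case analysis of nested arcs and an auxiliary component.

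Here whole paths are moved at once. If the height decreases along an arc, then the arc stays embedded however its projection is deformed, so only a homotopy class matters (Lemma \ref{slide}). For a contractible loop the homotopy takes place in a plane, where there is no obstruction. For a noncontractible component it takes place in an annulus, and the obstruction is one integer, which vanishes (Lemma \ref{winding}). Apart from general position, we use only the isotopy extension theorem \cite[Chapter 8]{H} and elementary topology of the plane.

The theorems, the notion of descending diagram and the plan of erasing the contractible loops first are due to Mroczkowski \cite{M}, and descending paths appear in \cite{M2}. Decreasing heights are the classical tool in $\mathbb R^3$. Lemma \ref{winding} is a variant of the known fact that a one-sided simple closed curve generates the fundamental group of the M\"obius band, on which \cite{M} also relies; we prove it directly. Our contribution is the reduction of the theorem to homotopies on the sphere. All links are nonoriented, as they must be by \cite[Section 7]{M}.

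\section{Descending diagrams in $\mathbb R^3$}
A classical knot diagram is descending if, starting from a basepoint, one meets every crossing first as an overpass (see \cite{LM}). It is the projection of an arc of strictly decreasing height, closed up by a vertical segment. Distinct points of the arc have distinct heights. Hence a homotopy of its projection lifts to an isotopy of the knot, provided it fixes the ends and otherwise avoids the foot of the segment. We shall use this remark with spheres in place of horizontal planes.

\section{Diagrams and monotone arcs in $\RP^3$}
\subsection{Link diagrams}
We write the points of $\RP^3$ other than $[0:0:0:1]$ as
$$[v,t]=[-v,-t],\qquad v=(x,y,z)\in S^2,\quad t\in\mathbb R,$$
and call $|t|$ the {\it height}. The projection onto $\RP^2=\{t=0\}$ forgets $t$. The {\it line at infinity} is the image in $\RP^2$ of the equator $z=0$.

A generic link projects to immersed circles which are transverse to this line and have only transverse double points, none of them on the line. Its {\it diagram} is this projection drawn in a disk, the upper hemisphere $z\ge0$, where it consists of {\it arcs} whose endpoints come in antipodal pairs. At a crossing $v$ of the disk, the overpass is the point $[v,t]$ with the greater $t$. These are the diagrams of \cite{D,M}: the ball model used there is obtained by sending a unit vector $(x,y,z,t)$ with $z\ge 0$ to $(x,y,t)/(1+z)$.

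Two links with the same diagram are isotopic, by linear interpolation of $t$. We allow links to have corners, and vertical segments over points that are not crossings. A small isotopy tilts the segments and rounds the corners.

A component is {\it 0-homologous} if it is contractible and {\it 1-homologous} otherwise. Its projection lifts to a closed path on $S^2$ in the first case, and to a path with antipodal ends in the second.

\subsection{Descending paths}
A {\it path} of a diagram runs once along a part, or the whole, of a projected component in $\RP^2$. The {\it arc distance} of a point on the path is the number of times the path crosses the line at infinity after its start and before that point. We identify a path with its lift $\alpha:[0,1]\to S^2$ that sets off in the upper hemisphere. Thus a point $\alpha(s)$ off the equator has even arc distance exactly when it is in the upper hemisphere.

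\begin{definition}\label{paths}
Travel successively along paths $\alpha_1,\dots,\alpha_k$ of a diagram, no two of which share a subarc. The sequence is {\it descending} if the first pass through each crossing that is met is an overpass when its arc distance on the current path is even, and an underpass when it is odd.
\end{definition}

On the sphere the two cases become one. Let the first pass be at $v=\alpha_i(s)$, and write the two points of the link over the crossing as $[v,t]$, for the first pass, and $[v,t']$. Since $[v,t]=[-v,-t]$, the condition in either hemisphere is
\begin{equation}\label{rule}
t>t'.
\end{equation}
In particular, it holds if $t$ is positive and the other point has smaller height.

\subsection{Monotone arcs}
A {\it monotone arc} over a smooth path $\alpha:[0,1]\to S^2$ is an arc $s\mapsto[\alpha(s),h(s)]$ with $h>0$ and $h'<0$. Its {\it shell} is the set of points of height strictly between $h(1)$ and $h(0)$. We identify the shell with $S^2\times(h(1),h(0))$ by taking $t>0$.

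\begin{lemma}\label{slide}
Let a link contain a monotone arc over $\alpha$, and let the rest of the link meet its shell only within $F\times(h(1),h(0))$, where $F\subset S^2$. Let $\alpha_\tau$ be a smooth homotopy from $\alpha$ to $\beta$, fixed near the ends, such that $\alpha_\tau(s)\notin F$ for $0<s<1$. Then replacing $\alpha$ by $\beta$, with the same $h$, does not change the ambient isotopy type of the link.
\begin{proof}
Each arc $s\mapsto[\alpha_\tau(s),h(s)]$ is smoothly embedded, because $h'<0$. Its interior lies in the shell and misses the rest of the link. These arcs form an isotopy fixed near the ends, which extends to an ambient isotopy fixing the rest of the link.
\end{proof}
\end{lemma}

\section{Unknotting knot diagrams}

\begin{lemma}\label{reroute}
Let a diagram $D'$ be obtained from a diagram $D$ by replacing a descending path $\alpha$ with a descending path $\beta$. Suppose that $\alpha$ and $\beta$ agree near their ends as paths on $S^2$, and that these ends are distinct points of $\RP^2$ which are not crossings of $D$ or $D'$. Then $D$ and $D'$ represent isotopic links.
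\begin{proof}
Realize $D$ by a link of height less than $1$. Replace the part over $\alpha$ by the monotone arc $[\alpha(s),3-s]$, joined to the rest by two vertical segments. By \eqref{rule}, the diagram is still $D$, and with $\beta$ in place of $\alpha$ it is $D'$.

The rest of the link meets the shell only in the vertical segment over $A=\alpha(0)$, so we may take $F=\{A\}$. Neither path returns to $A$. Identify $S^2\setminus\{A\}$ with $\mathbb R^2$ and apply Lemma \ref{slide} to the linear homotopy from $\alpha$ to $\beta$.
\end{proof}
\end{lemma}

The {\it unknots} of $\RP^3$ are a small round circle and a projective line.

\begin{theorem}\label{knots}
Let $D$ be an oriented knot diagram with a basepoint $A$, which is neither a crossing nor an endpoint. If the path going once around $D$ from $A$ is descending, then $D$ represents an unknot.
\begin{proof}
We may assume that $D$ follows a great circle near $A$. Stop the path at a point $B$ just before $A$. On the sphere it ends at $B$ or at $-B$. By Lemma \ref{reroute} it can be replaced with a path without crossings, which completes the short arc $BA$ to a small embedded circle in the first case and to a projective line in the second.
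\end{proof}
\end{theorem}

\section{Standard unlinks}
In the affine chart $z=1$, with coordinates $(x,y,t)$, take the lines
\begin{equation}\label{lines}
\ell_i=\{(r\cos\theta_i,\,r\sin\theta_i,\,t_i):r\in\mathbb R\},\qquad i=1,\dots,q,
\end{equation}
where $\theta_1<\dots<\theta_q<\theta_1+\pi$ and $t_1>\dots>t_q$. So each line is lower than the preceding one and is turned counterclockwise from it, as in \cite[Section 5]{M}. The parameters range over a convex set, hence their choice does not affect the isotopy type of the corresponding link of projective lines. The {\it standard unlink} $L_{p,q}$ consists of these $q$ projective lines and of $p$ small round circles lying in disjoint balls that miss the lines.

\section{Unlinking link diagrams}
\subsection{Simple descending diagrams}
A diagram is {\it simple} if all its components are 1-homologous and have no self-crossings. Choose an endpoint $P_1$ of an arc of a nonempty simple diagram and go counterclockwise from it along the boundary of the disk. Number the components $b_1,\dots,b_q$ in order of first appearance, and let $P_i$ be the point where $b_i$ first appears. Let $J_i$ be the closed arc of the equator covered between $P_1$ and $P_i$. As endpoints come in antipodal pairs, $J_i$ has length less than $\pi$.

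Let $\alpha_i$ be the path that enters the disk at $P_i$ and goes once around $b_i$. On the sphere it runs from $P_i$ to $-P_i$. By the choice of $P_i$, its interior misses $J_i\cup-J_i$. Since $b_i$ has no self-crossings, the interior of $\alpha_i$ is also disjoint from its antipodal image.

\begin{definition}\label{simpledef}
A simple diagram is {\it descending} with respect to $P_1$ if the sequence $\alpha_1,\dots,\alpha_q$ is descending. The empty diagram also counts as descending.
\end{definition}

\subsection{Simplifying sets}
A self-crossing $X$ of a 1-homologous component $b$ cuts $b$ into two closed paths, exactly one of which is contractible. This one is the {\it dashed part} of $X$. It is traveled from the upper branch of $X$ to the lower one, and corresponds to a closed interval $I_X$ of the circle that parametrizes $b$. A set $M$ of self-crossings of $b$ is {\it simplifying} if the intervals $I_X$, $X\in M$, are disjoint and every self-crossing of $b$ lies on the dashed part of some $X\in M$.

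To find such a set, choose $M$ so that the intervals are disjoint and have the greatest possible total length. If a self-crossing $Y$ lay on none of the dashed parts, each chosen interval would be inside $I_Y$ or disjoint from it. Exchanging those inside for $I_Y$ would increase the total length.

\subsection{General descending diagrams}
Given a diagram $D$, choose a basepoint and an orientation on each 0-homologous component, and a simplifying set for each 1-homologous one. The {\it loops} of $D$ are its 0-homologous components and the dashed parts of the chosen crossings. Erasing all the loops, and rounding the corners, leaves {\it the simple diagram of $D$}. Choose an endpoint $P_1$ in it, unless it is empty, and an order of the loops.

\begin{definition}\label{generaldef}
The diagram $D$ is {\it descending} with respect to these data if its sequence of loops is descending and its simple diagram is descending.
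\end{definition}

Definition 3 of \cite{M} is the case where the 0-homologous components come first, followed by the dashed parts attached to $b_1$, then those attached to $b_2$, and so on. We allow any order.

\subsection{Simple descending diagrams are unlinks}
Let $N=(0,0,1)$ be the center of the disk.

\begin{lemma}\label{winding}
Let $J$ be a closed arc of the equator, of length less than $\pi$ and possibly a point, with an end at $P$. Let $\mu$ be the half great circle from $P$ to $-P$ through $N$. Let $\alpha$ be a smooth path that agrees with $\mu$ near both ends, and whose interior is disjoint from its own antipodal image and from $J\cup-J$. Then $\alpha$ is smoothly homotopic to $\mu$, by a homotopy fixed near the ends, through paths whose interiors miss $J\cup-J$.
\begin{proof}
We may assume that $P=(1,0,0)$. Consider the map
$$[0,\pi]\times\mathbb R\to S^2,\qquad (u,\varphi)\mapsto(\cos u,\ \sin u\sin\varphi,\ \sin u\cos\varphi).$$
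On the open strip it is the universal covering of $S^2\setminus\{\pm P\}$. The path $\mu$ lifts to the segment $\varphi=0$. The path $\alpha$ lifts to a path $(u(s),\varphi(s))$ from $(0,0)$ to $(\pi,2k\pi)$, for some integer $k$.

The path $(\pi-u(s),\varphi(s)+\pi)$ is a lift of $-\alpha$, with ends $(0,(2k+1)\pi)$ and $(\pi,\pi)$. Its $\varphi$-coordinate minus that of the lift of $\alpha$ is $(1+2k)\pi$ on the side $u=0$, and $(1-2k)\pi$ on the side $u=\pi$. If $k\ne0$, these numbers have opposite signs. The two lifts then reach the two sides of the strip in opposite orders, so they meet inside it, contrary to the hypothesis.

Hence $k=0$, and the lifts of $\alpha$ and $\mu$ agree near both ends. Their interiors lie in the open strip with the preimage of $J\cup-J$ removed. This preimage is a discrete family of slits $\varphi=\mathrm{const}$, each starting at one side of the strip and not reaching the other. A strip slit in this way is simply connected. So the two lifts are smoothly homotopic in it, keeping neighborhoods of the ends fixed, and we project this homotopy to $S^2$.
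\end{proof}
\end{lemma}

\begin{theorem}\label{simple}
A simple descending diagram with $q$ components represents $L_{0,q}$.
\begin{proof}
Let $\mu_i$ be the half great circle from $P_i$ to $-P_i$ through $N$. After an isotopy of $\RP^2$ fixing the line at infinity, we may assume that $\alpha_i$ agrees with $\mu_i$ near its ends. Take the monotone arc over $\alpha_i$ with
$$h_i(s)=q+2-i-s.$$
Its ends are $[P_i,h_i(0)]$ and $[-P_i,h_i(1)]=[P_i,-h_i(1)]$. Join them by a vertical segment $V_i$. By \eqref{rule}, the resulting link has the given diagram.

The $q$ shells are disjoint, and for $j>i$ the segment $V_j$ is too short to reach the $i$-th shell. So the rest of the link meets the shell of the $i$-th arc only over the points $\pm P_1,\dots,\pm P_i$, which lie in $F=J_i\cup-J_i$. By Lemmas \ref{slide} and \ref{winding}, we may replace each $\alpha_i$ in turn by $\mu_i$.

Now the components project to $q$ lines of $\RP^2$ which meet only at $N$. Over $N$ they pass through points $[N,t_i]$ with $t_1>\dots>t_q$. Let $\theta_i$ be the polar angle of $P_i$. The projective line $\ell_i$ of \eqref{lines} has the same projection as the $i$-th component, and it also passes through $[N,t_i]$. Tilt the segments $V_i$ and move each component to $\ell_i$ by linear interpolation of $t$. The points over $N$ do not move, so the components stay disjoint.
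\end{proof}
\end{theorem}

\subsection{General descending diagrams are unlinks}

\begin{theorem}\label{general}
A descending diagram $D$ with $p$ 0-homologous and $q$ 1-homologous components represents $L_{p,q}$.
\begin{proof}
We use induction on the number of loops. If there are none, Theorem \ref{simple} applies. Otherwise let $\lambda$ be the first loop, $X$ its starting point and $U$ a small disk around $X$. The diagram $D_1$ obtained by erasing $\lambda$ is descending, because the remaining crossings keep their first passes and arc distances. So $D_1$ represents a standard unlink.

The path $\lambda$ is descending. It is also contractible, so on the sphere it returns to $X$ rather than to $-X$. Therefore Lemma \ref{reroute} permits the following replacements by paths inside $U$ without crossings.

If $\lambda$ is a dashed part, prolong it slightly at both ends along its component, and replace it by the short path that turns the corner at $X$. This gives $D_1$.

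If $\lambda$ is a component, stop it just before it returns to $X$, and replace it by a path that completes the remaining short arc to an embedded circle in $U$. This gives $D_1$ together with a small unknot in a ball that misses the other components, which is again a standard unlink.
\end{proof}
\end{theorem}

\begin{corollary}\label{changes}
Every link diagram in $\RP^3$ becomes a diagram of a standard unlink after suitable crossing changes.
\begin{proof}
Choose the data for Definition \ref{generaldef}. That definition imposes one condition at each crossing. At the crossings of the simplifying sets it already holds, as a dashed part starts on the upper branch. Change the other crossings where necessary. This does not affect the data, and Theorem \ref{general} applies.
\end{proof}
\end{corollary}

\begin{proof}[Proof of Theorem \ref{immersions}]
After an arbitrarily small regular homotopy in $\RP^2$, the immersion $f$ is generic. By Corollary \ref{changes}, it is the projection of a smooth embedding $g_1$ whose image is isotopic to $L_{p,q}$. Let $g_\varepsilon$ be $g_1$ followed by $[v,t]\mapsto[v,\varepsilon t]$. All the maps $g_\varepsilon$ are immersions, since they project to $f$, and $g_0=f$. For $\varepsilon>0$ they are embeddings isotopic to $g_1$. Take $g=g_\varepsilon$ with $\varepsilon$ small. The last assertion holds because the homotopy class of $f$ determines $p$ and $q$, and two embeddings with the same image differ by a self-diffeomorphism of $S$.
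\end{proof}

\end{document}
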